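\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtcolorbox{theorembox}{colback=white!95!gray,colframe=black,boxrule=0.5pt,sharp corners}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\len}{\operatorname{len}}

\title{A short proof of the gradient conjecture\\
at finite points and at infinity:\\
Uniformly bounded spherical length for definable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
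We give a short proof of the theorem of Do, Jentzen, and Kuckuck that gradient
trajectories of $C^1$-potentials definable in an o-minimal structure have
spherical projections of \emph{finite length}. This theorem contains Thom's
gradient conjecture, its definable version, and the definable gradient
conjecture at infinity.

At each time we compare the trajectory with a point of least gradient norm on the
same sphere and the same level set. The Cauchy--Schwarz inequality then bounds the
angular speed by a definable one-form on the plane, and Green's formula bounds the
integral of this form. The proof needs no Kurdyka--\L ojasiewicz inequality and no
asymptotic analysis, and it treats convergent and divergent trajectories at once.
It also gives more: \emph{one} length bound holds for all trajectories, all
reference points, and all potentials in a definable family.
\end{abstract}

\setcounter{tocdepth}{2}
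\tableofcontents

\section{Introduction and main result}
\label{sec:intro}

It is a classical question whether a solution of a gradient flow (GF) equation
has a limiting direction when it converges or escapes to infinity
(see \cite{Thom89,KMP00,G07} and Subsection~\ref{subsec:related} below).
Do, Jentzen, \& Kuckuck \cite{DJK26} recently answered it for all
$C^1$-potentials that are definable in an o-minimal structure. The purpose of
this article is to give a short proof of their main result, which is
Theorem~\ref{thm:main} below. The complete argument is contained in
Sections~\ref{sec:speed}--\ref{sec:length} and uses no result of \cite{DJK26}.

Throughout, an arbitrary o-minimal structure on the real field is fixed, and the
word \emph{definable} refers to it. We write $|\cdot|$ and
$\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product, and $\len$
for the length of a curve. These notions are recalled in
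Subsection~\ref{subsec:basics}.

\subsection{Finite and uniformly bounded spherical length of GF trajectories}

\begin{theorembox}
\begin{theorem}[{\cite[Theorem~1.1]{DJK26}}]
\label{thm:main}
Let $F\in C^1(U,\R)$ be a definable function on an open set $U\subseteq\R^n$,
let $\theta\in C^1(I,U)$ solve
\begin{equation}
\label{eq:GF}
  \theta'=-(\nabla F)\circ\theta
\end{equation}
on an interval $I\subseteq\R$ with nonempty interior, let $\vartheta\in\R^n$,
and let $P\colon U\to\R^n$ be any map with
$P(v)=(v-\vartheta)/|v-\vartheta|$ whenever $v\neq\vartheta$.
Then $\len(P\circ\theta)<\infty$.
\end{theorem}
\end{theorembox}

Theorem~\ref{thm:main} is part of Theorem~\ref{thm:final} in
Subsection~\ref{subsec:final} below. The trajectory may be unbounded, may
approach the boundary of $U$, and may pass through the reference point
$\vartheta$. Uniqueness of solutions of \eqref{eq:GF} is not assumed.

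A curve of finite length has a limit at each end of its time interval, so the
direction of $\theta(t)-\vartheta$ converges. A real analytic function is, on a
small ball around any point, definable in the o-minimal structure
$\R_{\mathrm{an}}$ \cite{vdD86}. Hence Theorem~\ref{thm:main} contains the
classical gradient conjecture.

Our proof yields the following stronger statement at no extra cost.

\begin{theorembox}
\begin{theorem}
\label{thm:uniform}
Let $F_\lambda\in C^1(U_\lambda,\R)$, $\lambda\in\Lambda$, be a definable family
of functions on open sets $U_\lambda\subseteq\R^n$. Then there exists
$L\in[0,\infty)$ such that for every $\lambda\in\Lambda$ and all $I$, $\theta$,
$\vartheta$, $P$ as in Theorem~\ref{thm:main} for $F=F_\lambda$ we have
\begin{equation}
  \len(P\circ\theta)\leq L+4\sup\nolimits_{v\in U_\lambda}|P(v)|.
\end{equation}
\end{theorem}
\end{theorembox}

Theorem~\ref{thm:uniform} is also part of Theorem~\ref{thm:final}. The supremum
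only accounts for the arbitrary value $P(\vartheta)$, and it is at most $1$ if
$|P(\vartheta)|\leq1$. For example, a single constant works for all polynomials
on $\R^n$ of a given degree. In the setting of neural network training in
\cite[Corollary~1.11]{DJK26}, the risk functions form a definable family indexed
by the training data. So, for a fixed number of samples, the total angular motion
has a bound that depends neither on the data nor on the initial value.

\subsection{Related work and what is new in this article}
\label{subsec:related}

Gradient trajectories that stay in a compact set have finite length. This is due
to \L ojasiewicz \cite{Loj84} for analytic potentials and to Kurdyka \cite{K98}
for definable ones. Thom's conjecture \cite{Thom89} was proved by Kurdyka,
Mostowski, \& Parusi\'nski \cite[Theorem~7.1]{KMP00}, who obtained finite
spherical length from characteristic exponents, asymptotic critical values, and a
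control function. Kurdyka \& Parusi\'nski \cite{KP06} extended this to
polynomially bounded o-minimal structures, and to all o-minimal structures when
$n=2$. Grandjean \cite{G07} treated semialgebraic $C^2$-potentials at infinity.
Definability cannot simply be dropped \cite{DHL22}. The survey \cite{Sanz24}
describes the history in detail.

To our knowledge, \cite{DJK26} contains the only earlier proof of
Theorem~\ref{thm:main}. That proof first uses the Kurdyka--\L ojasiewicz
inequality to reduce to trajectories that tend to $\vartheta$ or to infinity. It
then transforms the energy on finitely many regions of the radius--energy plane,
finds integrable majorants for the resulting radial errors, and damps these errors
by weights to obtain a Lyapunov-type function. Finally, it sums the remaining
error over dyadic annuli by a separate length estimate
\cite[Sections~2--6]{DJK26}.

Several of our ingredients come from earlier work.
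\begin{itemize}
\item Comparing a trajectory with points where the gradient is smallest on a level
set is the \emph{talweg} method. It goes back to Kurdyka \cite{K98}. D'Acunto \&
Kurdyka \cite{DK21} used it to bound Euclidean lengths uniformly in definable
families; see also \cite{BDLM10}.
\item Working in the radius--energy plane, with a definable choice of a point
above each pair and a cell decomposition, is taken from
\cite[Lemma~3.5]{DJK26}. There the chosen point nearly minimizes the
\emph{angular} part of the gradient. The function $Q$ in our proof of
Proposition~\ref{prop:green} is a relative of the primitives in
\cite[Lemma~5.1]{DJK26}, and the treatment of the reference point in
Subsection~\ref{subsec:final} follows \cite[Lemma~6.5 and Corollary~6.6]{DJK26}.
\item Bounding integrals by counting preimages, as in Lemma~\ref{lem:jacobian},
is a standard device of tame geometry; see \cite{YC04}.
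\end{itemize}

The new step is Lemma~\ref{lem:compare}. If the chosen point minimizes the
\emph{full} gradient \emph{exactly}, then the angular speed is bounded by a
one-form with \emph{no radial error term}. Green's formula integrates this form
using only the monotonicity of the energy. Thus the majorants, the weights, the
annulus estimate, and the reduction to two limiting regimes are not needed.

Bounds that are uniform over trajectories near a fixed reference point were known
\cite[Section~8]{KMP00}, \cite[Theorem~1.4]{DJK26}. We have not seen the global
bound of Theorem~\ref{thm:uniform} in the literature. We consider only the
Euclidean metric and do not reprove the extensions to other metrics in
\cite[Theorems~1.3 and~1.4]{DJK26}.

\subsection{Definable families, standard tools, and lengths of curves}
\label{subsec:basics}

An \emph{o-minimal structure} assigns to each $d$ a Boolean algebra of subsets of
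$\R^d$, whose members are called \emph{definable}. The semialgebraic sets are
definable, products and coordinate projections of definable sets are definable,
and every definable subset of $\R$ is a finite union of points and intervals. A
map is definable if its graph is. Every set described by a first-order formula in
terms of definable sets is definable. In particular, this applies to derivatives
and to sets of minimizers. See \cite{vdD98,vdDM96,Coste}.

\begin{definition}[Definable families]
Let $\Lambda\subseteq\R^k$ be definable. Sets $X_\lambda\subseteq\R^d$,
$\lambda\in\Lambda$, form a definable family if
$\{(\lambda,v)\colon\lambda\in\Lambda,\ v\in X_\lambda\}$ is definable. Maps form
a definable family if their graphs do.
\end{definition}

\begin{definition}[Length]
The length $\len(\gamma)$ of a map $\gamma\colon I\to\R^n$ on an interval $I$ is
the supremum of the sums $\sum_{i=1}^m|\gamma(t_i)-\gamma(t_{i-1})|$ over all
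$m\geq0$ and all $t_0<\dots<t_m$ in $I$.
\end{definition}

\begin{definition}[Arcs and bands]
Let $J\subseteq\R$ be a nonempty open interval and let $\phi,\psi\in C^2(J,\R)$
satisfy $\phi<\psi$. We call $\{(u,\phi(u))\colon u\in J\}$ an arc and
$\{(u,s)\colon u\in J,\ \phi(u)<s<\psi(u)\}$ a band. A map $f$ on this arc is of
class $C^2$ if $u\mapsto f(u,\phi(u))$ is.
\end{definition}

We use three basic results of o-minimal geometry.

\begin{theorem}[{\cite[4.2, 4.4, and 4.5]{vdDM96}}]
\label{thm:tools}
Let $X_\lambda\subseteq\R^d$, $\lambda\in\Lambda$, be a definable family.
\begin{enumerate}[label=(\roman*)]
\item\label{it:choice} \emph{(Definable choice.)} If all $X_\lambda$ are
nonempty, then there is a definable map $w\colon\Lambda\to\R^d$ with
$w(\lambda)\in X_\lambda$ for all $\lambda$.
\item\label{it:finite} \emph{(Uniform finiteness.)} The number of connected
components of $X_\lambda$ has a finite bound independent of $\lambda$.
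\item\label{it:cells} \emph{(Cell decomposition.)} Assume that $d=2$ and that each
$X_\lambda$ is bounded, and let $f_\lambda\colon X_\lambda\to\R^m$ be a definable
family of maps. Then there are finitely many definable families
$(C_{i,\lambda})_{\lambda\in\Lambda}$, $1\leq i\leq N$, such that each $X_\lambda$
is the disjoint union of $C_{1,\lambda},\dots,C_{N,\lambda}$ and such that, for
each $i$, the nonempty sets $C_{i,\lambda}$ are all of the same one of the
following types:
\begin{enumerate}[label=(\alph*)]
\item a point or a segment in a vertical line $\{u\}\times\R$,
\item an arc on which $f_\lambda$ is of class $C^2$,
\item a band on which $f_\lambda$ is of class $C^2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Item~\ref{it:cells} is the usual $C^2$ cell decomposition of the set
$\{(\lambda,z)\colon z\in X_\lambda\}$ and the map
$(\lambda,z)\mapsto f_\lambda(z)$, read fibre by fibre; see also
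\cite[Theorems~6.6 and~6.7]{Coste} and \cite[Chapter~3, \S3]{vdD98}.
We also use the area formula \cite[Section~3.3]{EG92}: for open
$\Omega\subseteq\R^d$ and $f\in C^1(\Omega,\R^d)$ we have
\begin{equation}
\label{eq:area}
  \int_\Omega|\det f'(v)|\dd v=\int_{\R^d}\#f^{-1}(\{z\})\dd z .
\end{equation}
Derivatives at an endpoint of an interval are one-sided.

\subsection{Outline of the proof and organization of the article}

After a translation and a change of sign we have $\vartheta=0$ and
$\theta'=(\nabla F)\circ\theta$. We follow the plane curve
$\gamma=(F\circ\theta,|\theta|)$, whose first coordinate is non-decreasing. For a
point $(u,s)$ of the plane, let $w(u,s)$ minimize $|\nabla F|$ on the set
$\{F=u\}\cap\{|v|=s\}$. Let $y=w/|w|$, and let $\zeta$ be the unit vector along
the angular part of $\nabla F$ at $w$. In Section~\ref{sec:speed} we show that,
wherever $w$ is smooth,
\begin{equation}
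\label{eq:outline}
  \bigl|(\theta/|\theta|)'\bigr|\leq\langle\zeta\circ\gamma,(y\circ\gamma)'\rangle .
\end{equation}

It matters that we do not estimate the right hand side by $|(y\circ\gamma)'|$.
The curve $\gamma$ need not be definable, and we have no bound for the length of
$y\circ\gamma$. The signed expression, however, is the value on $\gamma'$ of the
one-form $\sum_j\zeta_j\dd y_j$. Its exterior derivative is
$\sum_j\mathrm d\zeta_j\wedge\mathrm dy_j$, a sum of Jacobian determinants of
bounded definable maps, and such determinants are integrable. Since $\gamma$ moves
monotonically in one direction, it cannot wind, and Green's formula bounds the
line integral. This is done in Section~\ref{sec:forms}.

Section~\ref{sec:length} combines the two estimates. To make the minimum exist, we
restrict $F$ to compact subsets of $U\setminus\{0\}$. These subsets form a
definable family, so the bound does not depend on the subset.

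\section{Upper bounds for the angular speed of GF trajectories}
\label{sec:speed}

This section proves the pointwise inequality behind \eqref{eq:outline}. It does
not use definability.

For $v\in\R^n\setminus\{0\}$ we write $\pi(v)=v/|v|$. Given an open set
$U\subseteq\R^n$, a function $F\in C^1(U,\R)$, and $v\in U\setminus\{0\}$, we split
the gradient into its radial and angular parts,
\begin{equation}
\label{eq:split}
  \nabla F(v)=p_F(v)\,\pi(v)+q_F(v)\,\xi_F(v).
\end{equation}
Here $p_F(v)=\langle\nabla F(v),\pi(v)\rangle$ and
$q_F(v)=|\nabla F(v)-p_F(v)\pi(v)|$. If $q_F(v)>0$, then \eqref{eq:split} defines
a unit vector $\xi_F(v)$ orthogonal to $v$. If $q_F(v)=0$, we set $\xi_F(v)=0$.
In both cases $|\nabla F|^2=p_F^2+q_F^2$.

\begin{lemma}[Comparison of angular speeds]
\label{lem:compare}
Let $U\subseteq\R^n$ be open, let $F\in C^1(U,\R)$, let $\theta$ and $\eta$ be
$C^1$-curves in $U\setminus\{0\}$, and let $t$ be a time at which
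$\theta'=\nabla F(\theta)$ and
\begin{equation}
\label{eq:compare-hyp}
  |\eta|=|\theta|,\qquad |\eta|'=|\theta|',\qquad
  (F\circ\eta)'=(F\circ\theta)',\qquad
  |\nabla F(\eta)|\leq|\nabla F(\theta)| .
\end{equation}
Then
\begin{equation}
\label{eq:compare}
  |(\pi\circ\theta)'(t)|\leq\langle\xi_F(\eta(t)),(\pi\circ\eta)'(t)\rangle .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
All quantities are evaluated at time $t$. Let $r=|\theta|=|\eta|$, let $p,q$ be the
values of $p_F,q_F$ at $\theta$, let $p_0,q_0$ be their values at $\eta$, and let
$g$ be the right hand side of \eqref{eq:compare}. The equation
$\theta'=\nabla F(\theta)$ gives
\begin{equation}
  |\theta|'=p,\qquad |(\pi\circ\theta)'|=q/r,\qquad (F\circ\theta)'=p^2+q^2 .
\end{equation}
By \eqref{eq:compare-hyp} we have $\eta'=p\,\pi(\eta)+r\,(\pi\circ\eta)'$, and
$(\pi\circ\eta)'$ is orthogonal to $\pi(\eta)$. Taking the scalar product with
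$\nabla F(\eta)$ yields
\begin{equation}
\label{eq:identity}
  p^2+q^2=(F\circ\eta)'=p_0p+q_0rg .
\end{equation}
On the other hand, $p_0^2+q_0^2\leq p^2+q^2$, so the Cauchy--Schwarz inequality
gives
\begin{equation}
\label{eq:CS}
  p_0p+q_0q\leq p^2+q^2 .
\end{equation}
If $q_0>0$, then \eqref{eq:identity} and \eqref{eq:CS} show that $q\leq rg$, which
is \eqref{eq:compare}. If $q_0=0$, then $g=0$, and \eqref{eq:identity} gives
$p^2+q^2=p_0p\leq\frac12(p_0^2+p^2)\leq p^2+\frac12q^2$. Hence $q=0$, and both
sides of \eqref{eq:compare} vanish.
\end{proof}

\section{Uniform upper bounds for integrals of definable differential forms}
\label{sec:forms}

The main result of this section is Proposition~\ref{prop:green}, which bounds the
integral of the right hand side of \eqref{eq:outline} on a band. It rests on the
well-known Lemma~\ref{lem:jacobian}, which we need for $d=1$ and $d=2$. Gradient
flows play no role here.

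\subsection{Upper bounds for integrals of Jacobian determinants}

\begin{lemma}
\label{lem:jacobian}
Let $f_\lambda\in C^1(\Omega_\lambda,[-1,1]^d)$, $\lambda\in\Lambda$, be a
definable family of maps on open sets $\Omega_\lambda\subseteq\R^d$. Then
$\sup_{\lambda\in\Lambda}\int_{\Omega_\lambda}|\det f_\lambda'(v)|\dd v<\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:jacobian}]
Let $\Omega_\lambda^*$ be the open set on which $\det f_\lambda'\neq0$. The sets
$\Omega_\lambda^*\cap f_\lambda^{-1}(\{z\})$ form a definable family indexed by
$(\lambda,z)$, and they are discrete by the inverse function theorem. By
Theorem~\ref{thm:tools}\ref{it:finite} each has at most $N$ points, where $N$ does
not depend on $(\lambda,z)$. Formula \eqref{eq:area} on $\Omega_\lambda^*$ bounds
the integral by $2^dN$.
\end{proof}

\subsection{Upper bounds for line integrals along curves with a monotone coordinate}

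The following proof is Green's formula for the region below the curve, written
out with a primitive. A cutoff keeps the computation away from the edges of the
band, where the maps need not be smooth.

\begin{proposition}
\label{prop:green}
Let $C_\lambda$, $\lambda\in\Lambda$, be a definable family of bands, and let
$y_\lambda,\zeta_\lambda\in C^2(C_\lambda,[-1,1]^n)$ be definable families of
maps. Then there exists $L\in[0,\infty)$ with the following property. If
$\lambda\in\Lambda$, if $\gamma=(e,r)\in C^1(T,\R^2)$ is a curve on an interval
$T$ with $e'\geq0$, and if the function
\begin{equation}
  g=\langle\zeta_\lambda\circ\gamma,(y_\lambda\circ\gamma)'\rangle
\end{equation}
is nonnegative on $S=\gamma^{-1}(C_\lambda)$, then $\int_Sg(t)\dd t\leq L$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:green}]
We drop the index $\lambda$ and write
$C=\{(u,s)\colon u\in J,\ \phi(u)<s<\psi(u)\}$. Since $e$ is monotone,
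$e^{-1}(J)$ is an interval. It contains $S$, so we may assume that
$e(T)\subseteq J$. The map
\begin{equation}
  (u,s)\mapsto\Bigl(u,\frac{s-\phi(u)}{\psi(u)-\phi(u)}\Bigr)
\end{equation}
is a $C^2$-diffeomorphism of $J\times\R$ that depends definably on $\lambda$.
Transporting $C$, $y$, $\zeta$, and $\gamma$ by it does not change $e$, $S$, or
$g$. So we may also assume that $C=J\times(0,1)$.

Define the $C^1$-functions $A=\langle\zeta,\partial_uy\rangle$ and
$B=\langle\zeta,\partial_sy\rangle$ on $C$. Then
$g=(A\circ\gamma)e'+(B\circ\gamma)r'$ on $S$. Moreover,
\begin{equation}
  |A|\leq\sum_{j=1}^n|\partial_uy_j|,\qquad
  |B|\leq\sum_{j=1}^n|\partial_sy_j|,\qquad
  \partial_sA-\partial_uB
  =\sum_{j=1}^n(\partial_uy_j\,\partial_s\zeta_j-\partial_sy_j\,\partial_u\zeta_j).
\end{equation}
We apply Lemma~\ref{lem:jacobian} with $d=1$ to the families $y_j(\cdot,s)$ and
$y_j(u,\cdot)$, indexed by $(\lambda,s)$ and $(\lambda,u)$, and with $d=2$ to the
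families $(y_j,\zeta_j)$. This gives a constant $V$, independent of $\lambda$,
such that
\begin{equation}
\label{eq:V}
  \sup_{s\in(0,1)}\int_J|A(u,s)|\dd u\leq V,\qquad
  \sup_{u\in J}\int_0^1|B(u,s)|\dd s\leq V,\qquad
  \iint_C|\partial_sA-\partial_uB|\dd u\dd s\leq V .
\end{equation}

Let $\chi\in C^1(\R,[0,1])$ have compact support in $(0,1)$ and satisfy
$\int_\R|\chi'|\leq2$. We regard $\chi$ as a function of $s$ and extend all
products with $\chi$ or $\chi'$ by zero. Define $Q\in C^1(J\times\R,\R)$ and
$m\in C(J,[0,\infty))$ by
\begin{equation}
  Q(u,s)=\int_0^s(\chi B)(u,\sigma)\dd\sigma,\qquad
  m(u)=\int_0^1\bigl(|\chi'A|+\chi\,|\partial_sA-\partial_uB|\bigr)(u,\sigma)\dd\sigma .
\end{equation}
By \eqref{eq:V} and Tonelli's theorem we have $|Q|\leq V$ and
$\int_Jm(u)\dd u\leq3V$. Furthermore, $\partial_sQ=\chi B$ and
\begin{equation}
  (\chi A-\partial_uQ)(u,s)
  =\int_0^s\bigl(\chi'A+\chi\,(\partial_sA-\partial_uB)\bigr)(u,\sigma)\dd\sigma
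  \leq m(u).
\end{equation}
Since $e'\geq0$, it follows that on all of $T$
\begin{equation}
  \chi(r)\,g=(Q\circ\gamma)'+(\chi A-\partial_uQ)(\gamma)\,e'
  \leq(Q\circ\gamma)'+m(e)\,e' .
\end{equation}
For every $[a,b]\subseteq T$ we therefore obtain
\begin{equation}
  \int_{S\cap[a,b]}\chi(r(t))\,g(t)\dd t\leq2V+\int_{e(a)}^{e(b)}m(u)\dd u\leq5V .
\end{equation}
Now let $\chi$ increase to the indicator function of $(0,1)$ and let $[a,b]$
exhaust $T$. Since $g\geq0$ on $S$, monotone convergence proves the claim with
$L=5V$.
\end{proof}

\section{Spherical length in compact sets and in general open domains}
\label{sec:length}

In Proposition~\ref{prop:compact} we combine the two previous sections to bound the
spherical length of trajectories in a definable family of compact sets.
Proposition~\ref{prop:avoid} removes the compactness, and Theorem~\ref{thm:final}
allows the trajectory to meet the reference point.

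\subsection{Uniform upper bounds for GF trajectories in compact sets}

\begin{proposition}
\label{prop:compact}
Let $F_\lambda\in C^1(U_\lambda,\R)$, $\lambda\in\Lambda$, be a definable family
of functions on open sets $U_\lambda\subseteq\R^n$, and let
$K_\lambda\subseteq U_\lambda\setminus\{0\}$ be a definable family of compact
sets. Then there exists $L\in[0,\infty)$ such that for every $\lambda\in\Lambda$,
all $a<b$, and every $\theta\in C^1([a,b],K_\lambda)$ with
$\theta'=(\nabla F_\lambda)\circ\theta$ we have
\begin{equation}
  \int_a^b|(\pi\circ\theta)'(t)|\dd t\leq L .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
The sets $D_\lambda=\{(F_\lambda(v),|v|)\colon v\in K_\lambda\}\subseteq\R^2$ are
compact and form a definable family. For $(u,s)\in D_\lambda$, the continuous
function $|\nabla F_\lambda|$ attains its minimum on the nonempty compact set
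\begin{equation}
\label{eq:fibre}
  \{v\in K_\lambda\colon F_\lambda(v)=u,\ |v|=s\}.
\end{equation}
By Theorem~\ref{thm:tools}\ref{it:choice} there is a definable family of maps
$w_\lambda\colon D_\lambda\to K_\lambda$ such that $w_\lambda(u,s)$ is a minimizer
on \eqref{eq:fibre}. Set $y_\lambda=\pi\circ w_\lambda$ and
$\zeta_\lambda=\xi_{F_\lambda}\circ w_\lambda$. These are definable families of
maps with values in $[-1,1]^n$. Apply Theorem~\ref{thm:tools}\ref{it:cells} to
$(w_\lambda,y_\lambda,\zeta_\lambda)$, and let $(C_\lambda)$ be one of the finitely
many resulting families of cells.

Let $\lambda$ and $\theta$ be as in the statement. We drop the index $\lambda$ and
set
\begin{equation}
  e=F\circ\theta,\qquad r=|\theta|,\qquad\gamma=(e,r),\qquad S=\gamma^{-1}(C).
\end{equation}
The curve $\gamma$ takes values in $D$, so it suffices to bound
$\int_S|(\pi\circ\theta)'|\dd t$ independently of $\lambda$ and $\theta$. We have
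$e'=|\theta'|^2\geq0$. Since $\theta(t)$ belongs to the set \eqref{eq:fibre} for
$(u,s)=\gamma(t)$, we also have
\begin{equation}
\label{eq:minimal}
  |\nabla F(w(\gamma(t)))|\leq|\nabla F(\theta(t))|
  \qquad\text{for all }t\in[a,b].
\end{equation}
Recall that $S$ has at most countably many isolated points, and that two
differentiable functions which agree on $S$ have the same derivative at all other
points of $S$. We may assume that $C\neq\emptyset$ and consider the three types of
cells.

\smallskip
\emph{(a) The cell $C$ lies in a vertical line.} Then $e$ is constant on $S$.
Hence $|\theta'|^2=e'=0$ almost everywhere on $S$, and the integral is zero.

\smallskip
\emph{(b) The cell $C$ is an arc $\{(u,\phi(u))\colon u\in J\}$.} Let
$\bar y(u)=y(u,\phi(u))$ for $u\in J$. On the interval $T=e^{-1}(J)\supseteq S$
consider the $C^1$-curve $\eta=w(e,\phi(e))$. It satisfies $F\circ\eta=e$ and
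$|\eta|=\phi(e)$ on $T$. On $S$ we have $\phi(e)=r$ and $\eta=w\circ\gamma$.
Together with \eqref{eq:minimal} this shows that \eqref{eq:compare-hyp} holds at
every non-isolated point of $S$. Lemma~\ref{lem:compare} now gives
\begin{equation}
  \int_S|(\pi\circ\theta)'|\dd t\leq\int_T|\bar y'(e)|\,e'\dd t
  \leq\sum_{j=1}^n\int_J|\bar y_j'(u)|\dd u .
\end{equation}
By Lemma~\ref{lem:jacobian} with $d=1$, the right hand side is bounded
independently of $\lambda$.

\smallskip
\emph{(c) The cell $C$ is a band.} Then $S$ is open in $[a,b]$. On $S$ the curve
$\eta=w\circ\gamma$ is of class $C^1$ and satisfies $F\circ\eta=e$ and $|\eta|=r$.
Together with \eqref{eq:minimal} this shows that \eqref{eq:compare-hyp} holds at
every point of $S$. Lemma~\ref{lem:compare} gives
\begin{equation}
  0\leq|(\pi\circ\theta)'|\leq\langle\zeta\circ\gamma,(y\circ\gamma)'\rangle
  \qquad\text{on }S,
\end{equation}
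and Proposition~\ref{prop:green} provides the required bound.
\end{proof}

\subsection{Uniform upper bounds for GF trajectories that avoid the reference point}

\begin{proposition}
\label{prop:avoid}
Let $F_\lambda\in C^1(U_\lambda,\R)$, $\lambda\in\Lambda$, be a definable family
of functions on open sets $U_\lambda\subseteq\R^n$. Then there exists
$L\in[0,\infty)$ such that for every $\lambda\in\Lambda$, every
$\vartheta\in\R^n$, every interval $I$, and every
$\theta\in C^1(I,U_\lambda\setminus\{\vartheta\})$ with
$\theta'=-(\nabla F_\lambda)\circ\theta$ we have
$\len(\pi\circ(\theta-\vartheta))\leq L$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:avoid}]
For $\mu=(\lambda,\vartheta,\varepsilon)\in\Lambda\times\R^n\times(0,1)$ let
$O_\mu=U_\lambda-\vartheta$, let $G_\mu(v)=-F_\lambda(v+\vartheta)$ for
$v\in O_\mu$, and let
\begin{equation}
  K_\mu=\bigl\{v\in\R^n\colon\varepsilon\leq|v|\leq1/\varepsilon
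  \text{ and }|v-z|\geq\varepsilon\text{ for all }z\in\R^n\setminus O_\mu\bigr\}.
\end{equation}
These are definable families, and $K_\mu$ is a compact subset of
$O_\mu\setminus\{0\}$. Let $L$ be the constant that
Proposition~\ref{prop:compact} provides for $(G_\mu)$ and $(K_\mu)$.

Let $\theta$ be as in the statement and let $a<b$ be points of $I$. The curve
$\theta-\vartheta$ solves $v'=\nabla G_\mu(v)$, and it maps $[a,b]$ into $K_\mu$
if $\varepsilon$ is small enough. Hence $\pi\circ(\theta-\vartheta)$ has length at
most $L$ on $[a,b]$. Every finite subset of $I$ with at least two points lies in
such an interval, so the claim follows.
\end{proof}

\subsection{Finite spherical length for arbitrary GF trajectories}
\label{subsec:final}

\begin{theorem}
\label{thm:final}
Let $(F_\lambda)$ and $L$ be as in Proposition~\ref{prop:avoid}, let
$\lambda\in\Lambda$, and let $I$, $\theta$, $\vartheta$, $P$ be as in
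Theorem~\ref{thm:main} for $F=F_\lambda$. Then
\begin{equation}
\label{eq:final}
  \len(P\circ\theta)\leq2L+4\sup\nolimits_{v\in U_\lambda}|P(v)|<\infty .
\end{equation}
In particular, Theorems~\ref{thm:main} and~\ref{thm:uniform} hold.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:final}]
The number $M=\sup_{v\in U_\lambda}|P(v)|$ is finite because $|P|=1$ except at one
point at most. Let $H=\theta^{-1}(\{\vartheta\})$. If $H$ is empty, then
Proposition~\ref{prop:avoid} gives \eqref{eq:final}, so assume that it is not. For
$a<b$ in $H$ we have
\begin{equation}
  \int_a^b|\theta'(t)|^2\dd t=F(\theta(a))-F(\theta(b))=0,
\end{equation}
so $[a,b]\subseteq H$. Thus $I$ is the disjoint union of three consecutive
intervals $I_-$, $H$, $I_+$, where $I_-$ and $I_+$ may be empty.

Consider a sum $\sum_i|P(\theta(t_i))-P(\theta(t_{i-1}))|$ with
$t_0<\dots<t_m$ in $I$. By Proposition~\ref{prop:avoid}, the steps within $I_-$
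contribute at most $L$, and so do the steps within $I_+$. The steps within $H$
contribute nothing. At most two steps remain, and each contributes at most $2M$.
This proves \eqref{eq:final} and hence Theorem~\ref{thm:uniform}.
Theorem~\ref{thm:main} is the case of a family with one member.
\end{proof}

\end{document}
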